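\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jp}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Gevrey well-posedness for 3D Prandtl equations by Newton's method]
{Gevrey well-posedness for the 3D Prandtl equations by Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Masmoudi and Yang that the three
dimensional Prandtl system is locally well-posed in Gevrey spaces of index at
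most $2$, with no structural assumption. The known cancellation is applied to
the linearized system only, where any finite loss of tangential derivatives is
affordable. Existence follows by Newton's iteration without smoothing
operators, and uniqueness by linearizing at the midpoint of two solutions.
\end{abstract}

\maketitle

\section{Introduction and main result}

The Prandtl system describes a slightly viscous incompressible fluid in a thin
layer along a wall. Its diffusion acts in the normal variable only, and its
normal velocity costs one tangential derivative. The local theory consists in
dealing with this loss.

Write $(x,z)\in\R^3_+=\R^2\times\R_+$, and let $\nabla$ and $\dv$ act on $x$
only. For zero outer flow, the tangential velocity $u(t,x,z)\in\R^2$ solves
\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u+(Wu)\partial_zu-\partial_z^2u=0,
\qquad Wu=-\int_0^z\dv u\,d\tilde z,\\
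&u|_{z=0}=0,\qquad \lim_{z\to+\infty}u=0,\qquad u|_{t=0}=u_0.
\end{aligned}
\right.
\end{equation}

In two dimensions, monotone data of finite regularity can be treated by the
Crocco transformation \cite{OS} or by cancellations \cite{AWXY,MW}. Without
such structure the linearized system is ill-posed in Sobolev spaces
\cite{GD,LWY}, with growth rates of the order of the square root of the
frequency. Analytic data were treated in \cite{SC}, and Gevrey data with
non-degenerate critical points in \cite{GM,LY}. The critical index $2$ without
structural assumption was reached by Dietert and G\'erard-Varet \cite{DG} in
two dimensions and by Li, Masmoudi and Yang \cite{LMY} in three; see also the
survey \cite{LYs}. Later works use a time dependent radius in three dimensions
\cite{PX}, or Fourier weights and paraproducts in two \cite{WWZ,WZ}. These
Gevrey proofs all close a nonlinear a priori estimate, in which every
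derivative has to be accounted for.

The purpose of this paper is to show that the theorem of \cite{LMY} needs no
such estimate.

\medskip
\noindent{\bf Notations.} We write $\jp z=(1+|z|^2)^{1/2}$ and
$\partial^\alpha=\partial_{x_1}^{\alpha_1}\partial_{x_2}^{\alpha_2}$.
Subscripts $t,z$ denote derivatives. Functions take values in $\R$ or $\R^2$.
A number $\ell>1/2$ is fixed throughout.

\begin{definition}
For $\rho>0$ and $\sigma\ge1$, let $X_{\rho,\sigma}$ be the space of functions
on $\R^3_+$ with finite norm
\[
\norm u_{X_{\rho,\sigma}}=\sup_{\alpha,\ 0\le j\le5}\frac{\rho^{n}}{(n!)^\sigma}
\norm{\jp z^{\ell+j}\partial^\alpha\partial_z^ju}_{L^2(\R^3_+)},
\qquad n=\max\{|\alpha|+j-7,0\}.
\]
\end{definition}

This is the space of \cite{LMY}, with an equivalent norm. The compatibility
conditions are
\begin{equation}\label{comp}
u_0=\partial_z^2u_0=0,\qquad
\partial_z^4u_0=2\partial_zu_0\cdot\nabla\partial_zu_0
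-(\dv\partial_zu_0)\partial_zu_0\qquad\text{at }z=0.
\end{equation}

\begin{remark}
This is the vector form of \cite[(1.3)]{LMY}; decay as $z\to+\infty$ is
automatic in $X_{\rho,\sigma}$. In the arXiv version of that formula, the last
factor $\partial_x\partial_zu_0$ is a misprint for $\partial_x\partial_zv_0$,
as one sees by applying $\partial_z^2$ to the equation at $z=0$.
\end{remark}

We prove the following result, which for $\sigma>1$ is
\cite[Theorem 1.3]{LMY}.

\begin{theorem}\label{main}
Let $1\le\sigma\le2$ and $\rho_0>0$, and let $u_0\in X_{2\rho_0,\sigma}$
satisfy \eqref{comp}. There are $T>0$ and $0<\rho<2\rho_0$ such that
\eqref{prandtl} has a solution $u\in L^\infty([0,T];X_{\rho,\sigma})$. For any
$T,\rho>0$ there is at most one solution in this class.
\end{theorem}

The cancellation we use is not new. The auxiliary functions $\U,\lambda$ below
are those of \cite{LMY}, which build on \cite{DG}. There they are attached to
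$\partial_{x_i}u$ for an exact solution $u$, and here to a perturbation of an
arbitrary background. Fourier weights with decreasing radius are also standard
\cite{LO,WWZ}, and \cite{WZ} measures $\lambda$ and $\U$ in such norms, half a
derivative apart. Newton's iteration with shrinking radii goes back to
Kolmogorov, and Nirenberg \cite{N} used it for the abstract Cauchy--Kowalewski
theorem. A Nash--Moser--H\"ormander scheme was applied to the monotone Prandtl
equation in \cite{AWXY}.

Our contribution is the reduction of Theorem \ref{main} to a crude linear
estimate. Since the coefficients may be taken much smoother than the unknown,
one algebra inequality and one commutator replace the Leibniz sums and
paraproducts, and normal derivatives come from the heat kernel. The second
family of good unknowns $\psi_m$ of \cite{LMY}, the bootstrap, and the
regularization of the nonlinear system all disappear. Neither uniqueness nor
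the range $\sigma<3/2$ requires further estimates. Apart from elementary
analysis, we use only the classical facts on the one dimensional heat equation
listed in Subsection \ref{subspaces}.

Section \ref{seclin} states the linear estimate, Sections \ref{secaux} and
\ref{secv} prove it, and Section \ref{secmain} deduces Theorem \ref{main}.

\section{Linear estimate}\label{seclin}

\subsection{The method on a toy model}
This subsection serves only as motivation. After the cancellation, the
linearized system resembles
\[
\partial_t\lambda=\U+F,\qquad \partial_t\U=\partial_x\lambda .
\]
Conjugation by $e^{(r-Kt)\jp\xi^{1/2}}$ turns $\partial_t$ into
$\partial_t+K\jp\xi^{1/2}$, whose inverse on $L^2_t$ gains half a derivative
and a factor $1/K$. The two half derivatives pay for $\partial_x$, so for large
$K$ the system is solved by contraction.

Any further loss of finitely many derivatives can be repaired by replacing $r$
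with $r-\delta$, at the price of a power of $1/\delta$. With
$\delta\sim2^{-n}$ at the $n$th step, the errors in Newton's iteration obey
$e_{n+1}\le TC^{n+1}e_n^2$. They tend to zero if $T$ is small.

\subsection{Function spaces and the heat semigroup}\label{subspaces}
Let $\gamma=1/\sigma\in[1/2,1]$. We work on $[0,T]$ with parameters
\[
0<r\le1,\qquad K\ge0,\qquad 0<T\le1,\qquad KT\le r/2.
\]
Constants denoted by $C$ are independent of $r,K,T$.

\begin{definition}
Put $A_s(\xi)=\jp\xi^se^{(r-Kt)\jp\xi^\gamma}$. With $\hat q$ the Fourier
transform of $q(t,x,z)$ in $x$, set
\[
|q|_s=\norm{A_s\hat q}_{L^2_\xi},\qquad
\norm q_{m,s}=\big\|\jp z^m|q|_s\big\|_{L^2_z}.
\]
The spaces $Y^s_m$ and $Z^{k,s}_m$ are defined by the norms
\[
\norm q_{Y^s_m}=\Big(\int_0^T\norm q_{m,s}^2\,dt\Big)^{1/2},\qquad
\norm q_{Z^{k,s}_m}=\operatorname*{ess\,sup}_{0<t<T}
\sum_{j=0}^k\norm{\partial_z^jq}_{m+j,s}.
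\]
We write $Z^{k,s}_m(r)$ when $r$ varies.
\end{definition}

Note that $\partial_z$ maps $Z^{k+1,s}_m$ to $Z^{k,s}_{m+1}$. Since
$\gamma\ge1/2$,
\begin{equation}\label{trade}
\norm q_{Z^{k,s+N}_m(r-\delta)}\le C_N\delta^{-2N}\norm q_{Z^{k,s}_m(r)}.
\end{equation}
Raising $\zeta^n/n!\le e^\zeta\le2\sup_j(2\zeta)^j/j!$ to the power $\sigma$,
with $\zeta=r\gamma\jp\xi^\gamma$, gives
\[
\frac{(r\gamma)^{\sigma n}\jp\xi^n}{(n!)^\sigma}\le e^{r\jp\xi^\gamma}
\le4\sum_{j\ge0}\frac{(2r\gamma)^{\sigma j}\jp\xi^j}{(j!)^\sigma}.
\]
A bounded shift of $n$ changes $n!$ by at most an exponential factor. Hence, by
Plancherel's theorem, for $s\ge0$,
\begin{equation}\label{embed}
\begin{aligned}
L^\infty([0,T];X_{\rho,\sigma})&\subset Z^{5,s}_\ell(r)
&&\text{if $r$ is small, given $\rho$},\\
Z^{5,s}_\ell(r)&\subset L^\infty([0,T];X_{\rho,\sigma})
&&\text{if $\rho$ is small, given $r$}.
\end{aligned}
\end{equation}

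\begin{lemma}
For $s\ge2$, $k\ge0$ and $m\in\R$,
\begin{gather}
|pq|_s\le C|p|_s|q|_s,\qquad
\jp z^{m+1/2}|q|_s\le C\norm q_{Z^{1,s}_m},\label{alg}\\
\norm{pq}_{Z^{k,s}_{m+1}}\le C\norm p_{Z^{k+1,s}_\ell}\norm q_{Z^{k,s}_m},\qquad
\norm{(Wp)q}_{Z^{k,s}_m}\le C\norm p_{Z^{k,s+1}_\ell}\norm q_{Z^{k,s}_m}.
\label{prod}
\end{gather}
\end{lemma}

\begin{proof}
The subadditivity of $\jp\xi^\gamma$ and the Cauchy--Schwarz inequality give,
for all $s\ge0$,
\begin{equation}\label{sub}
A_s(\xi+\eta)\le C\big(A_s(\xi)A_0(\eta)+A_0(\xi)A_s(\eta)\big),\qquad
\norm{A_s\hat q}_{L^1_\xi}\le C|q|_{s+3/2}.
\end{equation}
Young's inequality yields the first bound in \eqref{alg}. For the second,
integrate $\partial_z(\jp z^{2m+1}|q|_s^2)$ from $z$ to infinity. As
$\ell>1/2$, it follows that for $i\ge0$
\begin{equation}\label{decay}
|\partial_z^ip|_s\le C\jp z^{-i-1}\norm p_{Z^{i+1,s}_\ell},\qquad
|\partial_z^iWp|_s\le C\jp z^{-i}\norm p_{Z^{i,s+1}_\ell},
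\end{equation}
where the bound on $Wp$ itself uses $\jp z^{-\ell}\in L^2$. Leibniz' rule in
$z$ now gives \eqref{prod}.
\end{proof}

Let $S_D(t)$ and $S_N(t)$ be the Dirichlet and Neumann heat semigroups on
$\R_+$, obtained by convolving the odd or even extension with the Gaussian.
They act on $L^2_m(H)=L^2(\R_+,\jp z^{2m}dz;H)$, where $H$ is any Hilbert space
of functions of $x$. For $S=S_D$ or $S_N$ and $0<t\le1$ the following hold.
\begin{itemize}
\item[(H1)] $\norm{S(t)h}_{L^2_m}+t^{1/2}\norm{\partial_zS(t)h}_{L^2_m}
\le C\norm h_{L^2_m}$, and
$\norm{\partial_zS(t)h}_{L^\infty_z}\le Ct^{-3/4}\norm h_{L^2_0}$.
\item[(H2)] Let $h,h_z\in L^2_m$. Then $\partial_zS_Nh=S_Dh_z$. If
$h|_{z=0}=0$, then also $\partial_zS_Dh=S_Nh_z$.
\item[(H3)] Let $h\in L^2_tL^2_m$ and $q_0,\partial_zq_0\in L^2_m$, with
$q_0|_{z=0}=0$ in the Dirichlet case. Then
$q=S(t)q_0+\int_0^tS(t-t')h(t')\,dt'$ is the only solution of the
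initial-boundary problem for $q_t-q_{zz}=h$ with
$q,q_z,q_{zz},q_t\in L^2_tL^2_m$. These four norms are bounded by those of the
data.
\end{itemize}
Here (H1) is Young's inequality together with
$\jp z^m\le C\jp{z'}^m\jp{z-z'}^{|m|}$, and (H2) is an integration by parts.
Property (H3) is the usual $L^2$ estimate for the heat equation, applied to
$\jp z^mq$. We also recall that
\begin{itemize}
\item[(H4)] the $n$-fold convolution of $Ct^{-1/2}$ has norm
$C^n\pi^{n/2}/\Gamma(1+n/2)$ in $L^1(0,1)$. Thus a Volterra operator whose
kernel has norm at most $C(t-t')^{-1/2}$ has a convergent Neumann series, in
$L^2_t$ and in $L^\infty_t$.
\end{itemize}

We call $q$ \emph{regular} if $q,q_z,q_{zz},q_t\in L^2_tL^2_{-1}(H^N(\R^2))$
for every $N$. From now on, \emph{solution} means regular solution. A solution
of \eqref{prandtl} in the class of Theorem \ref{main} is regular, by
\eqref{embed}, \eqref{prod} and the equation.

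\subsection{Auxiliary functions and statement of the linear estimate}
Define
\begin{gather*}
B(a,v)=a\cdot\nabla v+(Wa)v_z,\qquad E(a)=a_t-a_{zz}+B(a,a),\\
L_av=v_t-v_{zz}+B(a,v)+B(v,a).
\end{gather*}
The Prandtl equation reads $E(u)=0$. We have
\begin{equation}\label{quad}
E(a+v)=E(a)+L_av+B(v,v),\qquad
\norm{B(v,v)}_{Z^{2,s}_{\ell+1}}\le C\norm v_{Z^{3,s+1}_\ell}^2,
\end{equation}
the inequality following from \eqref{prod} for $s\ge2$. Consider the problem
\begin{equation}\label{lin}
L_av=F,\qquad v|_{z=0}=0,\qquad v|_{t=0}=0.
\end{equation}

\begin{assumption}\label{ass}
The background $a$ satisfies
$\norm a_{Z^{3,9}_\ell}+\norm{E(a)}_{Z^{2,9}_{\ell+1}}\le M$.
\end{assumption}

Put $b=Wa$ and $P=\partial_t+a\cdot\nabla+b\partial_z-\partial_z^2$, so that
$L_av=Pv+v\cdot\nabla a+(Wv)a_z$. Following \cite{LMY}, write
\begin{equation}\label{subst}
v=\lambda+a_zf,\qquad f=\int_0^z\U\,d\tilde z.
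\end{equation}
For any $q$,
\begin{equation}\label{dzP}
\partial_z(Pq)=Pq_z+a_z\cdot\nabla q-(\dv a)q_z.
\end{equation}
Taking $q=a$ gives $Pa_z+a_z\cdot\nabla a=\partial_zE(a)+(\dv a)a_z$. Together
with $P(a_zf)=a_zPf+fPa_z-2a_{zz}\U$, this yields the first of the identities
\begin{equation}\label{key}
\begin{aligned}
L_av&=P\lambda-\Phi(\lambda,\U)+a_z(Pf+Wv),\\
\partial_z(Pf+Wv)&=P\U-\Psi(\lambda,\U),
\end{aligned}
\end{equation}
where
\begin{align*}
\Phi(\lambda,\U)&=2a_{zz}\U-\lambda\cdot\nabla a
-\big(\partial_zE(a)+(\dv a)a_z\big)f,\\
\Psi(\lambda,\U)&=\dv\lambda+(\dv a_z)f+(\dv a)\U.
\end{align*}
The second identity is \eqref{dzP} with $q=f$: the term $a_z\cdot\nabla f$
cancels against the same term in $\partial_zWv=-\dv v$.

These computations are valid for regular $\lambda$ and $\U$, and $a_zf$ is then
regular too. Indeed, $f$ and $f_t$ grow at most like $\jp z^{3/2}$, the
functions $a_z,a_{zz}$ are bounded, and $a_z$, $\partial_z^3a$ and
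$\partial_ta_z=\partial_z(a_{zz}+E(a)-B(a,a))$ belong to $Z^{0,8}_{\ell+1}$.

\begin{theorem}[Linear estimate in Gevrey space]\label{linear}
There are $K_0,C\ge1$, depending only on $M,\ell,\sigma$, such that the
following holds under Assumption \ref{ass} when $K\ge K_0$.
\begin{itemize}
\item[(i)] If $F\in Z^{2,9}_{\ell+1}$ and $F|_{z=0}=0$, then \eqref{lin} has a
solution with
\[
\norm v_{Z^{3,2}_\ell}\le C\sqrt T\,\norm F_{Z^{2,9}_{\ell+1}}.
\]
\item[(ii)] If $F=0$, the only solution of \eqref{lin} in $Z^{0,9}_\ell$ is
$v=0$.
\end{itemize}
\end{theorem}

\section{Estimate on $\lambda$ and $\U$}\label{secaux}

In this section Assumption \ref{ass} holds, constants may depend on $M$, and
$K\ge K_0$ with $K_0$ large in terms of $M,\ell,\sigma$. In view of \eqref{key}
we study the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&P\lambda=F+\Phi(\lambda,\U),&\qquad&\lambda|_{z=0}=0,
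&\quad&\lambda|_{t=0}=0,\\
&P\U=\Psi(\lambda,\U),&&\U_z|_{z=0}=0,&&\U|_{t=0}=0.
\end{aligned}
\right.
\end{equation}

\begin{proposition}\label{propsys}
For $F\in Y^{11/2}_\ell$, the system \eqref{sys} has exactly one solution
$(\lambda,\U)\in Y^6_\ell\times Y^{11/2}_0$. It satisfies
\[
\norm\lambda_{Z^{0,5}_\ell}+\norm\U_{Z^{0,5}_0}\le C\norm F_{Y^{11/2}_\ell}.
\]
\end{proposition}

The proof rests on the fact that $P^{-1}$ gains half a derivative.

\begin{lemma}\label{half}
Let $m\in\{-1,0,\ell\}$, $s\in\{5,11/2\}$ and $h\in Y^s_m$. The problem $Pq=h$,
$q|_{t=0}=0$, with either $q|_{z=0}=0$ or $q_z|_{z=0}=0$, has exactly one
regular solution. It satisfies
\begin{equation}\label{gain}
K\norm q_{Y^{s+1/2}_m}+\norm{q_z}_{Y^s_m}+\norm q_{Z^{0,s}_m}
\le C\norm h_{Y^s_m}.
\end{equation}
\end{lemma}

\begin{proof}
Since $a$, $\dv a$ and $b$ are bounded, the energy estimate in
$L^2_{-1}(L^2(\R^2))$ and Gronwall's inequality give uniqueness.

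Put $\mu=s+1/4$, and let $(\cdot,\cdot)_\mu$ be the scalar product of
$|\cdot|_\mu$. We claim that
\begin{equation}\label{transport}
|(a\cdot\nabla q,q)_\mu|\le C|a|_{\mu+3}|q|_{\mu+\gamma/2}^2.
\end{equation}
With $A=A_\mu(D_x)$,
\[
(a\cdot\nabla q,q)_\mu=-\frac12\int(\dv a)|Aq|^2dx
+\int\big([A,a]\cdot\nabla q\big)Aq\,dx.
\]
The first term clearly obeys \eqref{transport}. For the second, we have
$|\nabla_\xi A_\mu|\le CA_{\mu+\gamma-1}$, so the mean value theorem and
\eqref{sub} give
\begin{align*}
|A_\mu(\xi)-A_\mu(\eta)|\,|\eta|
&\le CA_{\mu+\gamma}(\xi-\eta)A_{\mu+\gamma}(\eta)\\
&\le C\jp\xi^{\gamma/2}A_{\mu+3/2}(\xi-\eta)A_{\mu+\gamma/2}(\eta).
\end{align*}
By Young's inequality the second term is at most
$C\norm{A_{\mu+3/2}\hat a}_{L^1_\xi}|q|^2_{\mu+\gamma/2}$, and
\eqref{transport} follows from \eqref{sub}.

Let $J_n$ be the Fourier projection onto $|\xi|\le n$. Consider, with the given
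initial and boundary conditions,
\[
q_t-q_{zz}=J_n(h-a\cdot\nabla q-bq_z),\qquad q=J_nq.
\]
On the range of $J_n$ the operators $\nabla$ and $A$ are bounded. So (H1) and
(H4) solve Duhamel's equation with $q,q_z\in L^2_tL^2_m$, and (H3) gives
$q_{zz},q_t\in L^2_tL^2_m$. Take the scalar product with $q$ associated with
$\norm\cdot_{m,\mu}$. By \eqref{decay}, $|a|_{\mu+3}+|b|_\mu\le C$. Hence
\eqref{transport} yields
\begin{multline*}
\frac12\frac d{dt}\norm q_{m,\mu}^2+K\norm q_{m,\mu+\gamma/2}^2
+\norm{q_z}_{m,\mu}^2\\
\le C\norm q_{m,\mu+\gamma/2}^2+C\norm{q_z}_{m,\mu}\norm q_{m,\mu}
+\norm h_{m,s}\norm q_{m,s+1/2}.
\end{multline*}
Because $\sigma\le2$, we have $\mu+\gamma/2\ge s+1/2$. For large $K$,
therefore,
\[
\frac d{dt}\norm q_{m,\mu}^2+K\norm q_{m,s+1/2}^2+\norm{q_z}_{m,\mu}^2
\le\frac CK\norm h_{m,s}^2.
\]
This gives \eqref{gain} uniformly in $n$. As $r-Kt\ge r/2$, it also bounds $q$
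and $q_z$ in every $L^2_tL^2_m(H^N)$, and (H3) then bounds $q_{zz}$ and $q_t$.
A weak limit as $n\to\infty$ is the required solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsys}]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{fbound}
|f|_s\le z^{1/2}\norm\U_{0,s}.
\end{equation}
The coefficients of $f$ in $\Phi$ and $\Psi$ are bounded in
$\norm\cdot_{\ell+1,6}$, and $\jp z^\ell|a_{zz}|_6+|\nabla a|_6\le C$ by
\eqref{alg}. Consequently
\[
\norm{\Phi(\lambda,\U)}_{Y^{11/2}_\ell}+\norm{\Psi(\lambda,\U)}_{Y^5_0}
\le C\big(\norm\lambda_{Y^6_\ell}+\norm\U_{Y^{11/2}_0}\big).
\]
Let $P_D^{-1}$ and $P_N^{-1}$ be the Dirichlet and Neumann solution operators
of Lemma \ref{half}. The affine map
\[
(\lambda,\U)\mapsto
\big(P_D^{-1}(F+\Phi(\lambda,\U)),\ P_N^{-1}\Psi(\lambda,\U)\big)
\]
has Lipschitz constant at most $C/K\le1/2$ on $Y^6_\ell\times Y^{11/2}_0$. Its
unique fixed point has norm at most $C\norm F_{Y^{11/2}_\ell}$. The last term
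on the left of \eqref{gain} gives the stated bound.
\end{proof}

\section{Estimate on $v$ and its normal derivatives}\label{secv}

To gain normal derivatives we move every term with a tangential derivative of
the unknown to the right side. What remains is a heat equation with drift, in
which $x$ is a parameter.

\begin{lemma}[Estimate on the normal derivatives]\label{normal}
Let $k\in\{1,2,3\}$, $m\ge0$, $s\ge2$, and let $b=Wa$ with
$\norm a_{Z^{2,s+1}_\ell}\le M$. Let $q$ be a regular solution of
\[
q_t-q_{zz}+bq_z=G,\qquad q|_{z=0}=0,\qquad q|_{t=0}=q_0,
\]
with $q_0\in Z^{k,s}_m$ and $G\in Z^{k-1,s}_{m+1}$. Suppose that $G|_{z=0}=0$
if $k\ge2$, and that $\partial_z^2q_0|_{z=0}=0$ if $k=3$. Then, for any
$K\ge0$,
\[
\norm q_{Z^{k,s}_m}\le
C\big(\norm{q_0}_{Z^{k,s}_m}+\sqrt T\,\norm G_{Z^{k-1,s}_{m+1}}\big).
\]
\end{lemma}

\begin{proof}
Put $\mathcal DG=\int_0^tS_D(t-t')G(t')\,dt'$ and $Vq=-\mathcal D(bq_z)$. By
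(H3),
\[
q=S_D(t)q_0+\mathcal DG+Vq.
\]
Since $q_0|_{z=0}=0$, (H2) moves up to $k$ derivatives of $S_Dq_0$ onto $q_0$.
Thus $\norm{S_Dq_0}_{Z^{k,s}_m}\le C\norm{q_0}_{Z^{k,s}_m}$ by (H1). Likewise,
for $1\le j\le k$ we have $\partial_z^jS_DG=\partial_zS\,\partial_z^{j-1}G$
with $S=S_D$ or $S_N$. Hence
\[
\sum_{j\le k}\norm{\partial_z^jS_D(t-t')G}_{m+j,s}
\le C(t-t')^{-1/2}\sum_{j\le k-1}\norm{\partial_z^jG}_{m+1+j,s}.
\]
The norms on the left may be taken at time $t$ and those on the right at time
$t'$, because $A_s$ is nonincreasing in time. So
$\norm{\mathcal DG}_{Z^{k,s}_m}\le C\sqrt T\norm G_{Z^{k-1,s}_{m+1}}$.

By \eqref{prod}, the map $q\mapsto bq_z$ is bounded from $Z^{k,s}_m$ to
$Z^{k-1,s}_{m+1}$, pointwise in time, and $b|_{z=0}=0$. Thus (H4) applies to
$V$, and $\sum_nV^n$ converges in operator norm on $Z^{k,s}_m$. By (H1) and
(H4), we also have $V^nq\to0$ in the space of functions with
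$q,q_z\in L^2_tL^2_{-1}(L^2(\R^2))$. Therefore
$q=\sum_{n\ge0}V^n(S_Dq_0+\mathcal DG)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
(i) Take $(\lambda,\U)$ from Proposition \ref{propsys} and define $v$ by
\eqref{subst}. By \eqref{key}, $Pf+Wv$ is independent of $z$. Its value at
$z=0$ is $-\U_z|_{z=0}=0$. So it vanishes, and $v$ solves \eqref{lin}, again by
\eqref{key}. Proposition \ref{propsys} and \eqref{fbound} give
\[
\norm v_{Z^{0,5}_\ell}\le C\norm F_{Y^{11/2}_\ell}
\le C\sqrt T\,\norm F_{Z^{2,9}_{\ell+1}}.
\]
Now write \eqref{lin} as
\[
v_t-v_{zz}+bv_z=F-a\cdot\nabla v-v\cdot\nabla a-(Wv)a_z.
\]
The right side vanishes at $z=0$. By \eqref{prod} and Lemma \ref{normal},
\[
\norm v_{Z^{k,5-k}_\ell}\le C\sqrt T
\big(\norm F_{Z^{2,9}_{\ell+1}}+\norm v_{Z^{k-1,6-k}_\ell}\big)
\]
successively for $k=1,2,3$. This proves (i).

(ii) Let $v\in Z^{0,9}_\ell$ solve \eqref{lin} with $F=0$. We show that $v$
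comes from a solution of \eqref{sys}. By \eqref{decay}, $Wv\in Y^{11/2}_{-1}$.
Put $f=-P_D^{-1}Wv$ and $\U=f_z$. Then $f\in Y^6_{-1}$ and
$\U\in Y^{11/2}_{-1}$ by Lemma \ref{half}. The right side of
\[
f_t-f_{zz}=-Wv-a\cdot\nabla f-bf_z
\]
vanishes at $z=0$, and its $z$-derivative lies in every $L^2_tL^2_{-1}(H^N)$.
By (H2) and (H3), $\U$ is regular, with $\U_z|_{z=0}=0$ and $\U|_{t=0}=0$. By
\eqref{dzP} and \eqref{decay},
\[
P\U=\dv v-a_z\cdot\nabla f+(\dv a)\U\in Y^5_0,
\]
so Lemma \ref{half} gives $\U\in Y^{11/2}_0$. Also
$\lambda=v-a_zf\in Y^6_\ell$, since $\jp z^{\ell+1}|a_z|_6\le C$ by
\eqref{alg}. By \eqref{key}, $(\lambda,\U)$ solves \eqref{sys} with $F=0$.
Proposition \ref{propsys} forces $(\lambda,\U)=0$, and so $v=0$.
\end{proof}

\section{Proof of the main result}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
We construct a solution with three normal derivatives, recover the remaining
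two, and then prove uniqueness.

\medskip
\noindent{\it Step 1) Newton's iteration.}
By \eqref{embed}, choose $r_0\le1$ with $u_0\in Z^{5,10}_\ell(r_0)$, where
$u_0$ is viewed as constant in time. Set $r_n=r_0(1+2^{-n})/2$ and $a_0=u_0$.
We shall define
\[
a_{n+1}=a_n+v_n,\qquad L_{a_n}v_n=-E(a_n),\qquad v_n|_{z=0}=v_n|_{t=0}=0,
\]
so that $E(a_{n+1})=B(v_n,v_n)$ by \eqref{quad}. Put
\[
d_n=\norm{a_n}_{Z^{3,9}_\ell(r_n)},\qquad
e_n=\norm{E(a_n)}_{Z^{2,9}_{\ell+1}(r_n)}.
\]
The numbers $d_0,e_0$ are finite and independent of $K,T$. Fix $M=d_0+e_0+1$,
take $K=K_0$ from Theorem \ref{linear}, and let $T\le r_0/(4K)$. We show by
induction that, for small $T$,
\begin{equation}\label{ind}
d_n\le d_0+1-2^{-n},\qquad e_n\le2^{-32n}e_0,\qquad E(a_n)|_{z=0}=0.
\end{equation}
For $n=0$ the last condition follows from \eqref{comp}. Suppose \eqref{ind}
holds for some $n$. Then $a_n$ satisfies Assumption \ref{ass} with $r=r_n$, and
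Theorem \ref{linear}(i) provides $v_n$. Apply \eqref{trade} with $N=8$ and
$\delta=r_n-r_{n+1}=2^{-n-2}r_0$, and then \eqref{quad}. This gives
\[
\norm{v_n}_{Z^{3,10}_\ell(r_{n+1})}\le C_1\sqrt T\,2^{16n}e_n,\qquad
e_{n+1}\le C_1T\,2^{32n}e_n^2,
\]
where $C_1$ depends only on $M,r_0,\ell,\sigma$. Choose $T$ so that also
$C_1\sqrt T\,e_0\le2^{-32}$. The two right sides are then at most $2^{-n-1}$
and $2^{-32(n+1)}e_0$, respectively. Since $B(v_n,v_n)|_{z=0}=0$, we obtain
\eqref{ind} for $n+1$.

Thus $a_n$ converges in $Z^{3,9}_\ell(r_0/2)$ to some $u$, and
$\partial_ta_n=E(a_n)+\partial_z^2a_n-B(a_n,a_n)$ converges in
$Z^{0,8}_\ell(r_0/2)$. The limit is regular and satisfies $E(u)=0$,
$u|_{t=0}=u_0$ and $u|_{z=0}=0$. It tends to zero as $z\to+\infty$ by
\eqref{decay}.

\medskip
\noindent{\it Step 2) The fourth and fifth normal derivatives.}
Now use the spaces with $r=r_0/8$ and $K=0$. Since $r_0/2-K_0t\ge r_0/4$, we
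have $u\in Z^{3,s}_\ell$ and $u_0\in Z^{5,s}_\ell$ for every $s$. All statements
in this step hold for every $s\ge2$. With $w=Wu$, we have
$\partial_z^2B(u,u)=w\partial_z^3u+Q$, where
\[
Q=u\cdot\nabla u_{zz}+2u_z\cdot\nabla u_z+u_{zz}\cdot\nabla u
-2(\dv u)u_{zz}-(\dv u_z)u_z.
\]
Each term of $\partial_z^jQ$ is a product of two factors carrying $j+2$ normal
derivatives in total. Applying \eqref{decay} to a factor with at most half of
them, we get
\begin{equation}\label{Q}
u\in\bigcap_sZ^{k+1,s}_\ell\quad\Longrightarrow\quad
Q\in\bigcap_sZ^{k-1,s}_{\ell+3},\qquad k=2,3.
\end{equation}

Since $B(u,u)\in Z^{2,s}_{\ell+1}$ vanishes at $z=0$, Duhamel's formula and
(H2) give
\[
u_{zz}=S_D(t)\partial_z^2u_0-\int_0^tS_D(t-t')\,\partial_z^2B(u,u)(t')\,dt'.
\]
By (H3), $u_{zz}$ is regular, vanishes at $z=0$, and solves
$(\partial_t-\partial_z^2+w\partial_z)u_{zz}=-Q$. Differentiate the formula
once more. The term $S_N(t)\partial_z^3u_0$ is bounded, so the last estimate in
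(H1) shows that $|\partial_z^3u|_s$ is bounded in $(t,z)$. Hence
$\partial_tu_z=\partial_z^3u-\partial_zB(u,u)$ is bounded in $|\cdot|_s$ as
well. It follows that
\[
\beta:=Q|_{z=0}=\big(2u_z\cdot\nabla u_z-(\dv u_z)u_z\big)|_{z=0}
\]
satisfies $|\beta|_s+|\beta_t|_s\in L^\infty(0,T)$.

Take $\theta\in C_c^\infty([0,\infty))$ equal to $z^2/2$ near $0$. Then
$q=u_{zz}-\beta\theta$ is regular, vanishes at $z=0$, and solves
\[
q_t-q_{zz}+wq_z=G:=-Q+\beta\theta''-\beta_t\theta-w\beta\theta'.
\]
Here $G|_{z=0}=0$ by the definition of $\beta$. The initial value $q_0$ lies in
$Z^{3,s}_{\ell+2}$, and
$\partial_z^2q_0|_{z=0}=\partial_z^4u_0|_{z=0}-\beta|_{t=0}=0$ by \eqref{comp}.
We may therefore combine \eqref{Q} with Lemma \ref{normal} for $m=\ell+2$. The
case $k=2$ gives $u\in Z^{4,s}_\ell$, and then the case $k=3$ gives
$u\in Z^{5,s}_\ell$. By \eqref{embed}, $u\in L^\infty([0,T];X_{\rho,\sigma})$
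for some $0<\rho<2\rho_0$.

\medskip
\noindent{\it Step 3) Uniqueness.}
Let $u,\tilde u\in L^\infty([0,T];X_{\rho,\sigma})$ solve \eqref{prandtl}, with
$T,\rho>0$ arbitrary. Put $a=(u+\tilde u)/2$ and $v=(u-\tilde u)/2$. Then
$E(a\pm v)=0$, so \eqref{quad} gives
\[
L_av=0,\qquad E(a)=-B(v,v).
\]
By \eqref{embed} and \eqref{quad} there are $r\le1$ and $M$ with the following
property. On every subinterval of $[0,T]$ of length at most $r/(2K_0)$, with
time counted from its left endpoint and $K=K_0$, Assumption \ref{ass} holds and
$v\in Z^{0,9}_\ell$. Indeed, it suffices to compute $M$ with the constant
radius $r$. Theorem \ref{linear}(ii), applied on finitely many consecutive
subintervals, gives $v=0$.
\end{proof}

\begin{remark}
The solution is $C^\infty$ for $t>0$, $z\ge0$. By Step 2, all
$\partial^\alpha u$ and $\partial^\alpha u_z$ are Lipschitz in $(t,z)$. As
$B(u,u)$ contains only one normal derivative, the local Schauder estimates for
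$(\partial_t-\partial_z^2)\partial^\alpha u=-\partial^\alpha B(u,u)$, with $x$
as a parameter, can be iterated indefinitely.
\end{remark}

\end{document}
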